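# Trace formula for billiards with steep bumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a trace formula for a disc or a sphere whose wall carries random bumps of the size of the wavelength and of arbitrary slope. Each bounce of a periodic orbit is weighted by the exact coherent reflection coefficient of the wall. The formula holds in mean square, so it describes a typical billiard as well as the ensemble average. The usual Kirchhoff damping factor is recovered for wide bumps and shown to fail for narrow ones. The result is applied to supershells in metal clusters.

PACS: 03.65.Sq

## 1. Introduction

Shell structure in metal clusters and quantum dots is commonly explained by the periodic orbits (POs) of a spherical or circular billiard [2,3]. Real samples have rough walls. For a wall displaced along its normal by a random height $h$, Pavloff [1] obtained the average oscillating level density

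$$\langle\tilde\rho(k)\rangle\simeq\sum_{PO}\mathcal A\;\mathrm{Im}\Big[e^{i(kL+\phi_0)}\prod_j\chi(2k\cos\theta_j)\Big],\qquad \chi(s)=\langle e^{ish}\rangle. \tag{1}$$

The amplitudes $\mathcal A$, lengths $L$, phases $\phi_0$ and angles of incidence $\theta_j$ are those of the perfect billiard. The derivation keeps the first-order change of each length and takes the bounces to be independent. It requires small slopes and bumps much wider than the wavelength.

In a cluster, however, the height of a bump, its width and the Fermi wavelength are all set by the interatomic distance. Diffraction and multiple scattering between bumps then enter at leading order. This paper treats that regime for the disc and the sphere, with the level density smoothed on the scale of the shell spacing. We make no expansion in the height or the slope, and we prove that the bounces decouple. The wall need not even be differentiable.

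Section 2 studies the Green function of the wall alone and defines the coefficient $\Gamma(k,\theta)$ that replaces $\chi$. Section 3 derives the trace formula, Eq. (26). Section 4 compares it with (1) and applies it to supershells. Earlier work and the limits of the result are discussed in Section 5.

## 2. Green function near a rough wall

### 2.1 The ensemble

The dimension $D=d+1$ is 2 or 3. Lengths are measured in a fixed microscopic unit, $k$ lies in a compact interval $I\subset(0,\infty)$, and the semiclassical limit is $R\to\infty$. Let $B$ be the ball of radius $R$ and $S$ its boundary. We use coordinates ${\bf x}\in S$ and $y=r-R$. The rough billiard is $\{y<h({\bf x})\}$, with Dirichlet eigenvalues $k_n^2$. We assume the following, with constants independent of $R$.

- **(a)** $h$ is continuous and $1\le h\le Y$.
- **(b)** The law of $h$ is invariant under $O(D)$.
- **(c)** $S$ is divided into cells $Q$ of bounded diameter and of area bounded below. The profile is a function of independent variables $\omega_Q$, and $\omega_Q$ affects it only within a distance $\ell$ of $Q$.
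- **(d)** In normal coordinates about a point, $h$ converges in law, locally uniformly, to a field $h_\infty$ on $\mathbb R^d$.

The lower bound in (a) only places the reference sphere inside the wall. The field $h_\infty$ is stationary and isotropic, with a finite range of dependence. An example is $h=\Phi(\sum_ib(|{\bf x}-{\bf x}_i|))$, where the ${\bf x}_i$ are Poisson points, $b$ is continuous with compact support, and $\Phi$ is continuous with values in $[1,Y]$.

The tangential wave number is the operator $\xi=(-\nabla_S^2+(d-1)^2/4R^2)^{1/2}$. Its eigenvalues are $\xi_l=|\nu|/R$, with $\nu=l+(d-1)/2$. We let $l$ run over $\mathbb Z$, with multiplicities $m_l=1$ for the disc and $m_l=\max(2l+1,0)$ for the sphere. An $O(D)$-invariant operator $b$ is a function of $\xi$. Its kernel at angular separation $\alpha$ is

$$|S|^{-1}\sum_lm_lb_lZ_l(\alpha),\qquad Z_l=e^{il\alpha}\ \ (d=1),\qquad Z_l=P_l(\cos\alpha)\ \ (d=2). \tag{2}$$

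The normal wave number is $\beta=\sqrt{k^2-\xi^2}$, positive or positive imaginary. We write $(f,g)=\int_Sfg$, without conjugation. Constants $C$ never depend on $R$, on $k\in I$ or on the realization.

### 2.2 The wall without the cavity

We first let waves that leave the wall escape for good. Let $V$ be the space of functions in $H^1(S\times(0,Y))$ that vanish for $y>h$, and write $u_0=u|_{y=0}$. Translation in $y$ and mollification show that smooth functions vanishing near the wall are dense in $V$. Define the symmetric form

$$a(u,v)=a_0(u,v)-i(\beta u_0,v_0),\qquad a_0(u,v)=\int_0^Y\big[(\partial_yu,\partial_yv)+(\xi u,\xi v)-k^2(u,v)\big]dy. \tag{3}$$

For every source $F\in V^*$, the equation $a(u,\cdot)=F$ has a unique solution $u=\mathcal KF$, and

$$\|\mathcal KF\|_V\le C(Y,I)\,\|F\|_{V^*}. \tag{4}$$

With $\mathbb R^d$ in place of $S$, this is Theorem 4.1 of Chandler-Wilde and Monk [4]. Their argument carries over as follows.

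Take $h$ smooth and $F\in L^2$. Continued to $y<0$ as $e^{-i\beta y}u_0$, a solution satisfies a Helmholtz equation and is $H^2$ up to the wall. Multiply that equation by $2(y-Y)\partial_y\bar u$, integrate over $0<y<h$ and take the real part. The wall contributes $\int(h-Y)n_y|\partial_nu|^2\le0$, where $n$ is the outward normal. Hence

$$2\|\partial_yu\|^2\le a_0(u,\bar u)+2Y\|(\mathrm{Re}\,\beta)u_0\|^2+2Y\|F\|\,\|\partial_yu\|.$$

The real and imaginary parts of $a(u,\bar u)=\int F\bar u$ give $a_0(u,\bar u)\le\|F\|\|u\|$ and $\|(\mathrm{Re}\,\beta)u_0\|^2\le k\|F\|\|u\|$. Since $\|u\|\le Y\|\partial_yu\|$, we obtain $\|u\|_V\le C\|F\|$.

A general source is reduced to an $L^2$ source by first solving with the coercive form $a+(k^2+1)\int uv$. Existence follows from the Fredholm alternative. For continuous $h$, approximate it from below by smooth profiles and take a weak limit. Uniqueness then follows from existence, because $a$ is symmetric. This proves (4).

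We regard $g\in L^2(S)$ as a source on $y=0$, and define the Green operator of the wall by $Kg=(\mathcal Kg)_0$. It is bounded and symmetric.

### 2.3 Decay along the wall

Let $F$ have norm 1 and be supported over a cap of fixed radius. Let $\mathcal T(s)$ be the $H^1$ norm of $u=\mathcal KF$ at distances greater than $s$ from the centre of the cap. We show that

$$\mathcal T(s)\le Cs^{-1}\log^3s\quad(s\ge2),\qquad \|u_0\|_{L^1}\le C\Lambda,\qquad\Lambda=\log^4R. \tag{5}$$

Related weighted estimates for a flat wall are in [5].

Extend $\beta$ evenly to $\xi\in\mathbb R$. Define $\beta_s$ by multiplying its Fourier transform by $\psi_0(\cdot/s)$, where $\psi_0\in C_c^\infty(-1,1)$ is even and equals 1 near 0. Since $\beta$ has only square-root singularities, Taylor's formula gives

$$|\beta-\beta_s|\le Cs^{-1/2}(1+s|\xi-k|)^{-2}\qquad(\xi\ge0,\ s\ge1). \tag{6}$$

The operator $\beta_s$ has range at most $s$, because $\cos t\xi$ propagates with unit speed.

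Let $\phi$ be the distance to the centre of the cap, divided by $s$. If an operator $A$ has range $s'\in[1,s]$, a partition of unity on the scale $s'$ gives
$$\|e^{\phi}Ae^{-\phi}-A\|\le C(s'/s)\|A\|.$$
For dyadic $s$, apply this to the differences $\beta_{s'}-\beta_{s'/2}$, whose norms are $O(s'^{-1/2})$. Apply it also to $\beta_1$ and $a_0$, viewed as forms on $V$. It follows that replacing $\beta$ by $\beta_s$ in (3) and conjugating by $e^\phi$ changes $a$ by $O(s^{-1/2})$.

By (4), for large $s$ the problem with $\beta_s$ has a uniformly bounded inverse, and its solution satisfies $\|e^\phi u_s\|_V\le C$. This is the Combes–Thomas argument. Comparing $u$ with $u_s$ gives

$$\mathcal T(s\log s)\le C/s+C\|(\beta-\beta_s)u_0\|. \tag{7}$$

With (6) we get a first bound, $\mathcal T(s)\le C(s^{-1}\log s)^{1/2}$.

To improve it we use [6, Eq. (4.1)]. After rescaling, that estimate says that a normalized harmonic with $k/2\le\xi_l\le2k$ has squared norm at most $Cs'/R$ on a cap of radius $s'\ge1$. On the circle this is immediate. For $f$ supported in such a cap and $s\le\pi R$, summing the square of (6) over $l$ therefore gives
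$$\|(\beta-\beta_s)f\|\le Cs'^{1/2}s^{-1}\|f\|.$$
The harmonics outside $[k/2,2k]$ are covered directly by (6).

Cut $u_0$ into dyadic rings up to radius $s$, and a remainder. Use the first bound on each piece, and (6) on the remainder. This gives $\|(\beta-\beta_s)u_0\|\le Cs^{-1}\log^{3/2}s$, and (7) yields the first part of (5). The second part follows from the Cauchy–Schwarz inequality on each ring, since $d\le2$.

### 2.4 Changing one bump

Let $h$ and $h'$ differ only through $\omega_Q$, and put $\Delta=K'-K$. Let $e_Q(g)$ be the $H^1$ norm of $\mathcal Kg$ over the points within distance $\ell+2$ of $Q$. It does not depend on $h'$. We show that

$$\|\Delta g\|_2+\Lambda^{-1}\|\Delta g\|_1\le Ce_Q(g),\qquad\sum_Qe_Q(g)^2\le C\|g\|_2^2,\qquad\iint|\Delta({\bf x},{\bf x}')|\le C\Lambda^2. \tag{8}$$

The second bound follows from (4). For the first, take a smooth cutoff $\psi$ equal to 1 near $\{\mathrm{dist}({\bf x},Q)\le\ell,\ y\ge1\}$ and supported in $\{\mathrm{dist}({\bf x},Q)<\ell+1,\ y>1/2\}$. Put $u=\mathcal Kg$ and $u'=\mathcal K'f$. Test the equation for each against $1-\psi$ times the other, and subtract:

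$$(f,\Delta g)=F_u(u'),\qquad F_u(v)=\int\nabla\psi\cdot(u\nabla v-v\nabla u).$$

Thus $\Delta g=(\mathcal K'F_u)_0$, where $F_u$ is supported near $Q$ and has norm at most $Ce_Q(g)$. Equations (4) and (5) give the first bound.

For the third, note that $u$ solves the homogeneous equation for $y>0$. On such solutions, consider restriction from a region of the form cap × interval to a smaller one. This map of $H^1$ spaces has singular values $O(j^{-1/D})$. Indeed, the embedding of $H^1$ in $L^2$ has this property, and Caccioppoli's inequality leads back to $H^1$. Neither step depends on the wall, since $u$ is extended by zero.

After $D+1$ restrictions the trace norm is bounded. Hence $F_u=\sum_j\lambda_jF_j(u)F_j'$, with $\sum|\lambda_j|\le C$ and with $F_j,F_j'$ of bounded norm and supported near $Q$. Therefore $\Delta=\sum_j\lambda_j(\mathcal K'F_j')_0\otimes(\mathcal KF_j)_0$, and (5) gives the third bound.

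### 2.5 The coherent reflection coefficient

By (b), $\bar K=\langle K\rangle$ is a function of $\xi$. We need its regularity in $l$. Put $\Xi=2\max I$, and fix an even function $\eta(\xi)\in C_c^\infty$ equal to 1 on $[0,\Xi]$. For sequences define

$$\|b\|_2^2=R^{-d}\sum_lm_l|b_l|^2,\qquad\|b\|_*=\sup_l|b_l|+\sup_{j\ge1}\,(R/j)^{3/4}\|b_{\cdot+j}-b\|_2.$$

The second norm is submultiplicative. We claim that

$$\|\eta\|_*+\|\eta\beta\|_*+\|\eta\bar K\|_*\le C(Y,I). \tag{9}$$

For $\eta$ and $\eta\beta$ this holds because both have bounded variation and are Hölder continuous with exponent $1/2$.

The kernel of $\eta(\xi)$ decays faster than any power of the distance, by finite propagation speed. By (5), the kernel of $\eta\bar K$ therefore has $L^2$ norm $O(s^{-3/4})$ beyond distance $s$. For any kernel $f$ of the form (2), orthogonality and the recurrence for $Z_l$ give

$$\int_S|f|^2=|S|^{-1}\sum m_l|b_l|^2,\qquad\int_S(1-\cos\alpha)|f|^2=|S|^{-1}\sum m_l'|b_{l+1}-b_l|^2.$$

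Here $m_l'=1/2$ for the disc and $m_l'=\max(l+1,0)$ for the sphere. Split the kernel of $\eta\bar K$ at $s=R/j$. Use the first identity on the far part and the second on the near part. The shift by $j$ then changes $\eta\bar K$ by at most $Cs^{-3/4}+C(j/R)s^{1/4}$ in the norm $\|\cdot\|_2$. This proves (9).

If $b$ vanishes outside the support of $\eta$, then

$$m_lb_l=R^{d-1}\int_{-\pi R}^{\pi R}\hat b(\tau)e^{il\tau/R}d\tau,\qquad\int(1+|\tau|)^{1/8}|\hat b(\tau)|\,d\tau\le C\|b\|_*. \tag{10}$$

This is Bernstein's argument for absolutely convergent Fourier series. Parseval's formula with $j=\lceil R/\tau_0\rceil$ bounds the $L^2$ norm of $\hat b$ on $\tau_0\le|\tau|\le2\tau_0$ by $C\tau_0^{-3/4}\|b\|_*$. Its $L^1$ norm there is thus at most $C\tau_0^{-1/4}\|b\|_*$.

In particular, $\bar K_l$ is equicontinuous in $\xi_l$ on compact subsets of $(0,\Xi]$, and on $[0,\Xi]$ for the disc. It is also equicontinuous in $k$, since (4) gives $\|K(k)-K(k')\|\le C|k-k'|^{1/2}$.

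Let $K_\infty$ be the Green operator for the profile $h_\infty$ over $\mathbb R^d$. Its average is a Fourier multiplier $\kappa(k,|\xi|)$. We now show that $\bar K_l-\kappa(k,\xi_l)\to0$, uniformly on the sets just named.

Suppose that a sequence of profiles converges locally uniformly, and take $f,g\in C_c^\infty$ in normal coordinates. By (4), the solutions $\mathcal Kg$ have local weak limits in $H^1$, and these vanish above the limiting wall. A test function compactly supported below that wall is admissible for large $R$. One can pass to the limit in $a_0$. One can also do so in the boundary term, since $\beta$ is a uniform limit of the finite-range operators $\beta_s$, which are built from the wave equation on a fixed cap. Uniqueness in (4) then gives $(f,Kg)\to(f,K_\infty g)$.

By (d), the averages converge as well. Take $f,g$ radial and use (2), together with the Mehler–Heine limit $P_l(\cos(s/R))-J_0(\xi_ls)\to0$ for the sphere. This gives weak convergence of $\bar K_l$ to $\kappa$. Equicontinuity makes the convergence uniform and $\kappa$ continuous.

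We define

$$\Gamma(k,\theta)=1+2ik\cos\theta\;\kappa(k,k\sin\theta). \tag{11}$$

A plane source on $y=0$ emits $(i/2\beta)e^{i\beta|y|}$ in free space. In front of the wall, the mean field for $y<0$ is $(i/2\beta)(1-\Gamma)e^{-i\beta y}$. Thus $-\Gamma$ is the exact coherent reflection amplitude. For a constant height, $\Gamma=e^{2ikh\cos\theta}$.

Finally, $|\Gamma|\le1$. Indeed, (3) gives $\mathrm{Im}(\bar g,Kg)=\|(\mathrm{Re}\,\beta)^{1/2}Kg\|^2$, and Jensen's inequality then gives $\mathrm{Im}\,\kappa\ge\beta|\kappa|^2$ for real $\beta$.

## 3. Trace formula in the rough disc and sphere

### 3.1 The interior of the cavity

We work at $z=k+i\gamma/R$. The constant $\gamma\ge1$ will be large, depending only on $Y$ and $I$. The Dirichlet-to-Neumann operator of $B$ is $N-(d-1)/2R$, where $N_l=zJ_\nu'(zR)/J_\nu(zR)$. Write $N=-i\beta+U$. The operator $U$ describes the waves that return after crossing the cavity.

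For $|\nu|<kR$, put $\nu=kR\sin\theta$ and $c=\cos\theta$. Let $c_0=R^{-0.28}$, and for $c\ge c_0$ define

$$w_l=-e^{2i\Theta(\nu,kR)-2\gamma c},\qquad W_l=-2i\beta_l\frac{w_l}{1-w_l}, \tag{12}$$

$$\Theta(\nu,X)=\sqrt{X^2-\nu^2}-\nu\arccos\frac\nu X-\frac\pi4-\frac{3X^2+2\nu^2}{24(X^2-\nu^2)^{3/2}}.$$

For all other $l$, set $w_l=W_l=0$. For the disc, $w_l$ is even in $l$. Clearly $|W_l|\le k/\gamma$. We show that, for large $R$,

$$|U_l|\le2k/\gamma,\qquad|U_l|\le C/R\ \ (\xi_l>\Xi),\qquad\sum_{\xi_l\le\Xi}m_l|U_l-W_l|\le CR^{d-0.56}. \tag{13}$$

Estimates of the first kind are due to Petkov and Vodev [7]. Here is a direct proof. With $v=J_\nu(zr)/J_\nu(zR)$ and $\mu=R^{-2}\int_0^R|v|^2r\,dr$, Green's formula and Lommel's integral give

$$\mathrm{Im}\,N=-2k\gamma\mu,\qquad\mathrm{Re}\,N\ge(\xi^2-k^2)R\mu,\qquad\int_0^Rv^2r\,dr=\frac{R^2}{2z^2}(N^2+z^2-\xi^2). \tag{14}$$

The last relation implies $|U||N-i\beta|\le2|z|^2\mu+C/R$. The first two imply $|N-i\beta|\ge\max(|U|,2k\gamma\mu)$. Hence $|U|\le k/\gamma+O(R^{-1/2})$.

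For $\xi>k$ we also have $|N-i\beta|\ge|\beta|^2R\mu+|\beta|$, so $|U|\le CR^{-1}(|\beta|^{-2}+|\beta|^{-1})$. This proves the second bound. It also shows that the evanescent modes with $|\beta|\ge kc_0$ contribute $O(\log R)$ to $\sum_{\xi_l\le\Xi}|U_l-W_l|$. There are $O(R^{0.44})$ values of $l$ with $|\beta|<kc_0$.

For $c\ge c_0$ we use Debye's expansion with its error bound [8]. With $X=zR$ and $\varepsilon=1/(Rc^3)$, it reads

$$H^{(1,2)}_\nu(X)=\sqrt{2/\pi}\,(X^2-\nu^2)^{-1/4}e^{\pm i\Theta(\nu,X)}\big(1+O(\varepsilon^2)\big),$$

and the logarithmic derivatives are $\pm ic(1+O(\varepsilon))$. Thus $H^{(1)}/H^{(2)}=-w\,[1+O(\varepsilon^2+1/Rc)]$. Since $|1-w|\ge c/2$, we find $U-W=O(\varepsilon+\varepsilon^2/c)$. The sum of these errors is $O(c_0^{-1}+R^{-1}c_0^{-5})=O(R^{0.4})$. As $m_l\le CR^{d-1}$, this completes (13).

### 3.2 Reduction to the boundary

Let $G(z)=(-\nabla^2-z^2)^{-1}$ in the rough billiard, and let $u_n$ be its normalized real eigenfunctions. Let $\Pi$ project on $\xi\le\Xi$; on $L^2(S)$ it has rank $O(R^d)$. Define

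$$T(z)=\frac{2z}R\,\mathrm{Tr}\,(\Pi1_BG1_B\Pi)=\frac{2z}R\sum_n\frac{\|\Pi1_Bu_n\|^2}{k_n^2-z^2}. \tag{15}$$

Neumann bracketing on $B$ shows that this sum converges, and that it is polynomially bounded in $R$ and $|z|$ on the line $\mathrm{Im}\,z=\gamma/R$.

Eliminating the interior of $B$ leaves the form $a(u,v)+(Uu_0,v_0)+O(1/R)$ on $V$. The error comes from curvature and from $z^2-k^2$. For large $\gamma$, (4) and (13) show that $G:V^*\to V$ is uniformly bounded. Its restriction to $S$ is $\mathcal G=K(1+UK)^{-1}+O(1/R)$.

Green's formula gives $1_BG1_B=G_B+\mathcal P\mathcal G\mathcal P^{\sf T}$, where $G_B$ and $\mathcal P$ are the Dirichlet resolvent and the Poisson operator of $B$. In one angular channel, the partial fraction expansion of $J_{\nu+1}/J_\nu$ gives $(2z/R)\mathrm{Tr}\,G_B=(\xi-N)/z$. By (14), $\mathcal P^{\sf T}\mathcal P=R(N^2+z^2-\xi^2)/2z^2$. Hence, exactly,
$$zT=\mathrm{Tr}\,\Pi\big[\xi-N+(N^2+z^2-\xi^2)\mathcal G\big].$$

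By (13), $U-W$ is the sum of an operator of norm $O(1/R)$ and one of trace norm $O(R^{d-0.56})$. So for every realization,

$$kT=\mathrm{Tr}\,\Pi\big[\xi+i\beta-W+W(W-2i\beta)K(1+WK)^{-1}\big]+O(R^{d-0.56}). \tag{16}$$

We next relate $T$ to the level density. Call $\varphi$ *admissible* if it is real on the real axis, and analytic and rapidly decreasing in the closed strip $|\mathrm{Im}\,\zeta|\le\gamma$. Gaussians of any width are admissible. So are real functions whose Fourier transform lies in $C_c^\infty$. For $k$ in a compact subset of the interior of $I$, we claim that

$$\rho_\varphi(k):=R\sum_n\varphi\big(R(k_n-k)\big)=\frac R\pi\,\mathrm{Im}\int_{\mathbb R+i\gamma}\varphi(\zeta)\,T(k+\zeta/R)\,d\zeta+O(R^d). \tag{17}$$

By Cauchy's formula, the integral gives the same sum with weights $\|\Pi1_Bu_n\|^2$, up to negligible terms from the poles at $-k_n$. For $k_n\in I$ these weights are $1-O(1/R)$. To see this, take $z=k_n+i\gamma/R$ and a real $F\in V^*$. The spectral expansion gives
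$$R\,F(u_n)^2\le C\,\mathrm{Im}\,F(GF)\le C\|F\|^2,$$
so $\|u_n\|_V^2\le C/R$. For $\xi_l>\Xi$ and $z=k_n$ we have $0<N_l<\xi_l$, so (14) gives $R\mu\le C$. These harmonics therefore carry a mass at most $C\|(u_n)_0\|^2\le C/R$ inside $B$.

Finally, an interval of length $1/R$ in $I$ contains $O(R^d)$ levels, by comparison with the balls of radii $R$ and $R+Y$. This proves (17).

### 3.3 Sums over angular momentum

Let $b$ vanish outside the support of $\eta$. For $n,p\ge1$ and real $\alpha$,

$$\Big|\sum_lm_lb_l\beta_l^nw_l^pe^{il\alpha}\Big|\le C\|b\|_*R^{d-1/2}\,\frac{n!}p\Big(\frac k{p\gamma}\Big)^n, \tag{18}$$

with $C$ independent of $n$, $p$, $\alpha$ and $\gamma$.

By (10), it suffices to bound the sum without $m_lb_l$, uniformly in $\alpha$. We use van der Corput's estimate [9]: if $f''$ is of order $\lambda$ on an interval of length at most $M$, with $M\ge1$, then $|\sum e^{if(l)}|\le C(M\lambda^{1/2}+\lambda^{-1/2})$.

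On a dyadic range $\sigma\le c\le2\sigma$ we have $M=O(R\sigma^2)$. Also $\partial_\nu^2\Theta=(1+O(\varepsilon^2))/(kRc)$, so $\lambda=p/R\sigma$. The amplitude $c^ne^{-2p\gamma c}$ has supremum and variation at most $Cn!(p\gamma)^{-n}e^{-p\sigma}$. By partial summation, this range contributes at most
$$CR^{1/2}\,\frac{n!}p\Big(\frac k{p\gamma}\Big)^n\big[(p\sigma)^{3/2}+(p\sigma)^{1/2}\big]e^{-p\sigma}.$$
Summing over $\sigma$ proves (18).

Write $|A|_\infty$ for the supremum of the kernel of $A$. We have $W^n=(-2i\beta)^n\sum_{p\ge n}\binom{p-1}{n-1}w^p$. By the Mehler–Dirichlet formula and parity, $P_l(\cos\alpha)$ is a superposition of exponentials $e^{il\alpha'}$ with total weight at most $\sqrt2$. Equations (2) and (18) therefore give

$$|W^nb|_\infty\le C\|b\|_*(2k/\gamma)^nR^{-1/2}. \tag{19}$$

### 3.4 Successive reflections decouple

Every factor $K$ in (16) refers to the same wall, so these factors are not independent. We prove that each can nevertheless be replaced by $\bar K$.

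A *chain of length $n$* is a product $A=E_1X_1E_2\cdots X_{n-1}E_n$. Each $X_i$ is $K$, $\bar K$ or $1$. Each $E_i$ is $W$ or $\beta W$, multiplied by an arbitrary $O(D)$-invariant averaging (Markov) operator. Let $\bar A$ be the chain with every $K$ replaced by $\bar K$.

Averaging operators increase neither operator norms nor suprema of kernels. So (4), (9) and (19) give

$$\|A\|\le q^n,\qquad|\bar A|_\infty\le q^nR^{-1/2},\qquad q=C_1/\gamma, \tag{20}$$

for a sufficiently large $C_1=C_1(Y,I)$. We fix $\gamma$ large enough for Sec. 3.2 and so that $q\le1/3$. A chain involves only harmonics with $\xi\le k$. Hence $|A|_\infty$ and the $L^2$ norms of its rows and columns are at most $Cq^n$.

Our aim is the estimate

$$\big\langle|\mathrm{Tr}\,KA-\mathrm{Tr}\,\bar K\bar A|^2\big\rangle^{1/2}\le q^nR^{d-1+o(1)}\qquad(n\le\log R). \tag{21}$$

Put $P=\log R$. Let $M_n$ be the supremum of $q^{-j}\langle|A|_\infty^P\rangle^{1/P}$ over all chains of length $j\le n$. Then $M_1\le R^{-1/2}$ and $M_n\le C$. A superscript $Q$ will mean that $\omega_Q$ has been replaced by an independent copy.

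**The mean.** Order the cells. For two functions $f,g$ of the disorder,
$$\langle fg\rangle-\langle f\rangle\langle g\rangle=\tfrac12\sum_Q\big\langle(f^Q-f)(g^{\le Q}-g^{<Q})\big\rangle,$$
where the superscripts on $g$ indicate which cells are resampled. This standard identity follows by telescoping and then exchanging $\omega_Q$ with its copy.

Apply it to $\mathrm{Tr}\,AK$, and change the factors of $A^Q-A$ one at a time. Each resulting term has the form $\mathrm{Tr}(A_1\Delta A_2\Delta')$. Here $\Delta$ and $\Delta'$ obey (8). The chains $A_1$ and $A_2$ have total length $n$, and each is evaluated on a single realization. The term is at most $C\Lambda^4|A_1|_\infty|A_2|_\infty$, and one of the two chains has length at most $n/2$.

By cyclicity of the trace, we can replace all the factors $K$ in turn. For $X=K$ or $1$, and $n\ge2$, this gives

$$|\langle\mathrm{Tr}\,XA\rangle-\mathrm{Tr}\,\bar X\bar A|\le Cn^2\Lambda^4R^dq^nM_{\lfloor n/2\rfloor}M_n. \tag{22}$$

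For $n=1$ the difference is zero.

By (b), $\langle A({\bf x},{\bf x}')\rangle=|S|^{-1}\langle\mathrm{Tr}\,ZA\rangle$, where $Z$ averages over points at distance $\mathrm{dist}({\bf x},{\bf x}')$. Since $ZA$ is again a chain, (20) and (22) imply
$$|\langle A\rangle|_\infty\le q^n\big(R^{-1/2}+Cn^2\Lambda^4M_{\lfloor n/2\rfloor}\big).$$

**The fluctuation.** Theorem 2 of [10] gives, for any function $f$ of independent variables and any $P\ge2$,
$$\|f-\langle f\rangle\|_{L^P}\le C\sqrt P\,\Big\|\Big(\sum_Q|f^Q-f|^2\Big)^{1/2}\Big\|_{L^P}.$$

Insert $K^Q=K+\Delta$ in $A^Q$, and group the terms by the first and last positions of $\Delta$. Then $A^Q-A$ is a sum of at most $n^2$ terms $A_1\Delta A_2$ or $A_1\Delta A_3^Q\Delta A_2$. The outer chains $A_1,A_2$ do not depend on $Q$, and one of them has length at most $n/2$.

Suppose it is $A_1$; the other case follows by transposition. By (8), the kernel of such a term is at most
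$$C\Lambda\,|A_1|_\infty\,q^{n_3}\,e_Q\big(A_2(\cdot,{\bf x}')\big),$$
where $n_3$ is the length of $A_3$, or zero if it is absent. Summing the squares over $Q$ by (8), we obtain
$$\|A({\bf x},{\bf x}')-\langle A({\bf x},{\bf x}')\rangle\|_{L^P}\le C\sqrt P\,n^2\Lambda\,q^nM_{\lfloor n/2\rfloor}.$$

**The recursion.** By Bernstein's inequality for spherical polynomials, $|A|_\infty$ is at most twice the maximum of the kernel over a fixed set of $O(R^{2d})$ pairs of points. In $L^P$ this maximum costs a factor $(CR^{2d})^{1/P}=O(1)$. Therefore
$$M_n\le CR^{-1/2}+(\log R)^CM_{\lfloor n/2\rfloor}\qquad(2\le n\le\log R).$$
The length is halved at each step, so there are $O(\log\log R)$ steps. Hence $M_n\le R^{-1/2+o(1)}$.

Inserting this in (22) bounds the mean in (21). For the variance, the same grouping writes the change of $\mathrm{Tr}\,KA$ due to one cell as at most $n^2$ terms $\mathrm{Tr}(\Delta A_1)$ or $\mathrm{Tr}(\Delta A_1\Delta A_2^Q)$. Each has root mean square at most $C\Lambda^4q^nM_n$. The moment inequality with exponent 2 then bounds the variance by $q^{2n}R^{d-1+o(1)}$. This proves (21).

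### 3.5 The periodic orbits

Expand $(1+WK)^{-1}$ in (16). Chains longer than $\log R$ contribute $O(R^dq^{\log R})=O(R^{d-1})$, and (21) applies to the others. Put $\Gamma_l=1+2i\beta_l\bar K_l$. Then, with an error measured in root mean square,

$$T=T_0(k)-\frac1k\sum_lm_l\frac{\Gamma_lW_l}{1+\bar K_lW_l}+O(R^{d-0.56}),\qquad T_0=\frac1k\sum_{\xi_l\le\Xi}m_l(\xi_l+i\beta_l). \tag{23}$$

By (12),
$$-\frac{\Gamma_lW_l}{1+\bar K_lW_l}=\sum_{p\ge1}\sum_{n=1}^p\binom{p-1}{n-1}\Gamma_l\bar K_l^{n-1}(2i\beta_l)^nw_l^p=2i\beta_l\sum_{p\ge1}(\Gamma_lw_l)^p.$$

By (9) and (18), the $(n,p)$ term summed over $l$ is at most $CR^{d-1/2}nq^np^{-2}$. This is summable, so we may let $R\to\infty$ at fixed $p$.

Apply (10) to $b=\eta\Gamma_l^p$. By Sec. 3.3, large $|\tau|$ and small $c$ contribute arbitrarily small multiples of $R^{d-1/2}$, and we cut them off smoothly. For each remaining $\tau$, the amplitude is smooth in $l/R$, so Poisson summation and ordinary stationary phase apply. The integral over $\tau$ then restores $m_l\Gamma_l^p$ at each stationary point, where $\Gamma_l\to\Gamma(k,\theta)$ by Sec. 2.5.

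The last term of $\Theta$ is now $O(1/R)$ and may be dropped. The phase of the $t$-th Poisson term is $2p\Theta+p\pi+2\pi tl$. It is stationary at
$$\theta_{pt}=\frac\pi2-\frac{\pi t}p,\qquad0<t<p.$$
This is the polygon with $p$ bounces, winding number $t$ and length $L_{pt}=2pR\cos\theta_{pt}$. There the phase equals $kL_{pt}+p\pi/2-(d-1)\pi t$, and its second derivative is $2p/(kR\cos\theta_{pt})$.

For the disc, $t$ and $p-t$ contribute equally. For the sphere, only $t<p/2$ contributes, since $m_l=0$ for $l<0$. We obtain, uniformly in $k\in I$,

$$T(z)=T_0(k)+\frac\pi R\sum_{t\ge1}\sum_{p\ge2t}\mathcal A_{pt}\,\Gamma(k,\theta_{pt})^p\,e^{i(zL_{pt}+p\pi/2+3\pi/4)}+o(R^{d-1/2}), \tag{24}$$

where

$$\mathcal A_{pt}=2R\sqrt{\frac{kR\cos^3\theta_{pt}}{\pi p}}\times\begin{cases}2-\delta_{p,2t}&\text{(disc)},\\(-1)^t\,2kR\sin\theta_{pt}&\text{(sphere)}.\end{cases} \tag{25}$$

These are the known amplitudes of the perfect billiards [2,3]. The diameters of the sphere are of lower order and drop out.

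It remains to insert (24) in (17). The part of the integral with $\mathrm{Re}\,z\notin I$ is negligible. Since $\beta$ has bounded variation, $|T_0(k')-T_0(k)|\le CR^{d-1}(1+R|k'-k|)$. A Riemann sum gives $(R/\pi)\,\mathrm{Im}\,T_0=\bar\rho+O(R^d)$, where $\bar\rho=kR^2/2$ for the disc and $\bar\rho=2k^2R^3/3\pi$ for the sphere.

In the orbit sum, $|\Gamma|\le1$ and $L_{pt}\ge4tR$. Its terms are therefore dominated by $CR^{D-1/2}t^{3/2}p^{-2}e^{-4\gamma t}$. As $\Gamma$ is continuous in $k$, dominated convergence gives the result.

**Theorem.** *Assume (a)–(d), with $D=2$ or $3$. Let $\varphi$ be admissible, and put $\hat\varphi(s)=\int\varphi(\zeta)e^{is\zeta}d\zeta$. Then*

$$\boxed{\;\rho_\varphi(k)=\hat\varphi(0)\,\bar\rho(k)+\sum_{t\ge1}\sum_{p\ge2t}\mathcal A_{pt}\,\mathrm{Im}\Big[\hat\varphi\Big(\frac{L_{pt}}R\Big)\,\Gamma(k,\theta_{pt})^p\,e^{i(kL_{pt}+p\pi/2+3\pi/4)}\Big]+\mathcal E\;} \tag{26}$$

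*where the series converges absolutely, and $\langle\mathcal E^2\rangle^{1/2}=o(R^{D-1/2})$ as $R\to\infty$, uniformly for $k$ in compact subsets of the interior of $I$.*

The amplitudes are of order $R^{D-1/2}$, so the error is of lower order than the orbit terms. Averaging (26) gives the ensemble trace formula. By Chebyshev's inequality, the same formula holds for a single billiard with probability tending to one. Repeated orbits also receive the factor $\Gamma^p$, although they revisit the same points of the perfect wall.

## 4. Wide bumps, narrow bumps and supershells

To compare (26) with (1), stretch the profile to $h_\infty({\bf x}/\lambda)$, and call its coefficient $\Gamma_\lambda$. The height distribution, and hence $\chi$, does not depend on $\lambda$. Let $h_-$ be the essential infimum of $h_\infty(0)$. For $0<\theta<\pi/2$,

$$\lim_{\lambda\to\infty}\Gamma_\lambda=\chi(2k\cos\theta),\qquad\lim_{\lambda\to0}\Gamma_\lambda=e^{2ikh_-\cos\theta}. \tag{27}$$

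To prove this, note that the stretched field is the limit of stretched ensembles satisfying (a)–(d). The modulus of continuity found in Sec. 2.5 depends only on $Y$ and $I$. It is therefore enough to identify the weak limits of $K_\infty$.

As $\lambda\to\infty$, the profile tends locally uniformly to the constant $h_\infty(0)$. By the argument of Sec. 2.5, $K_\infty$ tends to the operator of a flat wall at that height. Averaging $e^{2ikh_\infty(0)\cos\theta}$ gives the first limit.

As $\lambda\to0$, let $u$ be a weak limit in $H^1$ of the solutions $u_\lambda$ for a fixed source. It satisfies the equation for $y<h_-$. For $h_1>h_-$, the function $u_\lambda$ vanishes where $y>h_1$ and $h_\infty({\bf x}/\lambda)<h_1$. By the ergodic theorem, the indicator of the last condition almost surely converges weakly to a positive constant. Since $u_\lambda\to u$ locally in $L^2$, we get $u=0$ for $y>h_1$. Thus $u$ solves the problem with a flat wall at $h_-$, which gives the second limit.

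The first limit proves (1) for the smoothed density of the disc and the sphere, when $R\to\infty$ and then $\lambda\to\infty$. The second shows that very narrow bumps cause no damping, whatever their height. Yet $|\chi|<1$ for any height distribution with a density. Choosing $\hat\varphi$ to isolate the triangular orbit, we see that (1) is wrong at leading order for small fixed $\lambda$. No formula built from the height distribution alone can cover both limits.

In a spherical cluster, supershells arise mainly from the beating of the triangle and the square [2,3]. By (26), their amplitudes are multiplied by $|\Gamma(k,\pi/6)|^3$ and $|\Gamma(k,\pi/4)|^4$. When neither vanishes, the envelope of these two terms, for a Gaussian $\varphi$, has its minima at

$$(4\sqrt2-3\sqrt3)\,kR=\frac\pi2+3\arg\Gamma(k,\pi/6)-4\arg\Gamma(k,\pi/4)\pmod{2\pi}. \tag{28}$$

In the Gaussian model of [1], roughness damps the beats but leaves their phase at that of the mean sphere. Equation (28) shows that steep roughness can also move them. In the narrow-bump limit they are those of the sphere of radius $R+h_-$.

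## 5. Discussion

We have obtained the leading shell oscillations of a rough disc or sphere with all diffraction and multiple scattering on the wall included. The wall enters through one function $\Gamma$, defined by a half-space problem that does not involve $R$.

The closest earlier result is Pavloff's formula [1]. Its damping factor was used for cluster energies in [11] and for magnetic susceptibilities in [12]. Creagh's formula for broken symmetry [13] also rests on the first-order change of the classical action. Gomez and Sølna [14] recently analysed a single encounter with a random interface in the paraxial regime, and found a specular attenuation fixed by the height distribution. Rough circular billiards have been studied for their localization and level statistics in [15,16].

Several ingredients of (26) are classical. The coherent reflection coefficient, its perturbative evaluation, and its use as an approximate boundary condition for the mean field are described in [17]. Reflection coefficients weight the orbits in trace formulas for smooth walls with mixed boundary conditions [18]. The use of variance inequalities together with Green function bounds is borrowed from stochastic homogenization [19]. What is new here, to our knowledge, is the proof that the coherent coefficient gives the exact leading oscillations for strong roughness. This holds for a single closed billiard, although the wave meets the same wall arbitrarily often.

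The result has three limits. The wall must be a graph of bounded height, so Gaussian heights have to be truncated. The density is smoothed, with a width that may be any fixed fraction of the shell spacing, so the unsmoothed ground-state energy is not covered. Finally, Ref. [1] treats general shapes at the semiclassical level, while our proof uses rotational symmetry. We expect $\prod_j\Gamma(k,\theta_j)$ to replace the product in (1) for other shapes too, but we have not proved this.
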